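\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{claim}{Claim}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A spread lemma for colourings and \\ random subgraphs of different densities}
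\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $G_p$ be the random subgraph of a graph $G$ in which each edge is kept with probability $p$. When $G$ is complete, the chromatic number of $G_p$ has the same order of magnitude for all fixed $0<p<1$, and in 2016 Shinkar asked whether this is so for every graph. The known approaches compare $G_p$ with $G$ itself, and therefore lose at least a logarithmic factor.

  We prove the `almost-colouring' version of this statement: for all fixed $0<p<q<1$ and $\eps>0$, and every $n$-vertex graph $G$, one can properly colour all but $\eps n$ vertices of $G_q$ using $O(\Ex[\chi(G_p)])$ colours in expectation. We also answer the corresponding question for the size of the largest $t$-colourable induced subgraph, uniformly in $t$, and for the independence number we obtain the optimal dependence on $p$ and $q$. Our main tool is a spread lemma for random colourings that has no logarithmic loss. We do not settle the case $\eps=0$, which is Shinkar's original question. We show, however, that neither this case nor a well-known question of Bukh can be answered positively using spread alone.
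\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The independence number and the chromatic number are among the most thoroughly studied parameters of the random graph $G(n,p)$. By classical theorems of Grimmett and McDiarmid~\cite{GrMc} and Bollob\'as~\cite{Bo}, if $0<p<1$ is fixed, then with high probability
\begin{equation}
  \label{eq:Gnp}
  \alpha\big(G(n,p)\big) \sim \frac{2\log n}{\log\big(1/(1-p)\big)} \qquad \text{and} \qquad \chi\big(G(n,p)\big) \sim \frac{n\log\big(1/(1-p)\big)}{2\log n}.
\end{equation}
Thus both parameters change by a logarithmic factor when $p$ moves away from $1$, and after that $p$ affects only the leading constant. Much less is known when the complete graph is replaced by an arbitrary graph $G$. Writing $G_p$ for the spanning subgraph of $G$ that contains each edge independently with probability $p$, one would like to know:\smallskip
\begin{center}
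  How strongly can the colourings of $G_p$ depend on $p$?\smallskip
\end{center}

The best-known problem of this type is due to Bukh (see~\cite{BuKrNa,Sh}), who asked whether $\Ex[\chi(G_{1/2})] = \Omega(k/\log k)$ for every graph $G$ with chromatic number $k$. A product colouring gives the lower bound $\sqrt{k}$, and an argument of Alon, Krivelevich, and Sudakov~\cite{AlKrSu} gives $\Omega(k/\log n)$ for graphs with $n$ vertices. Shinkar~\cite{Sh} obtained a positive answer when $\alpha(G)=O(n/k)$, and Mohar and Wu~\cite{MoWu} proved the analogous statement for the fractional chromatic number. For further results we refer the reader to Berkowitz, Devlin, Lee, Reichard, and Townley~\cite{BeDeLeReTo} and to Bukh, Krivelevich, and Narayanan~\cite{BuKrNa}.

Bukh's question concerns the first of the two phenomena visible in~\eqref{eq:Gnp}. Whether the second one persists in all graphs was asked by Shinkar~\cite[Section~6]{Sh}.

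\begin{quest}
  \label{quest:Shinkar}
  Given $0<p<1$, is there a constant $c=c(p)>0$ such that $\Ex[\chi(G_{p/2})] \ge c \cdot \Ex[\chi(G_p)]$ for every graph $G$?
\end{quest}

Equivalently, is $\Ex[\chi(G_q)] = O(\Ex[\chi(G_p)])$ for all fixed $0<p<q<1$? The results above bear on this question only through the inclusion $G_q\subseteq G$. For example, if $G_{1/2}$ is typically $t$-colourable, then~\cite{AlKrSu} gives a colouring of $G$ with $O(t\log n)$ colours, and~\cite{MoWu} gives a colouring of $99\%$ of its vertices with $O(t\log t)$ colours. By~\eqref{eq:Gnp}, no argument that passes through $G$ can avoid such a logarithm. As far as we know, a bound without one has not previously been obtained even for the independence number.

In this paper we compare $G_q$ with $G_p$ directly. We prove the conjectured bound when a small proportion of the vertices may be left uncoloured, and we settle the analogue of Question~\ref{quest:Shinkar} for the largest $t$-colourable induced subgraph. Question~\ref{quest:Shinkar} itself remains open, and we give a construction which shows that the hypothesis used in our proof is not strong enough to answer it.

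\subsection{Colouring random subgraphs of different densities}

All graphs are finite and simple, and have at least one vertex. For a graph $H$ with $n$ vertices, let $\chi_\eps(H)$ be the least chromatic number of a graph obtained from $H$ by deleting at most $\eps n$ vertices. Our main result is as follows.

\begin{thm}
  \label{thm:almost}
  For all $0<p<q<1$, there exists $C>0$ such that
  \[
    \Ex\big[\chi_\eps(G_q)\big] \le \frac{C}{\eps} \cdot \Ex\big[\chi(G_p)\big]
  \]
  for every graph $G$ and every $0<\eps\le 1$.
\end{thm}

If we fix the number of colours and count the vertices that can be coloured, then no exceptional set is needed. Let $\alpha_t(H)$ denote the largest number of vertices in a $t$-colourable induced subgraph of $H$.

\begin{thm}
  \label{thm:alpha-t}
  For all $0<p<q<1$, there exists $c>0$ such that
  \[
    \Ex\big[\alpha_t(G_q)\big] \ge c \cdot \Ex\big[\alpha_t(G_p)\big]
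  \]
  for every graph $G$ and every $t\in\N$.
\end{thm}

When $t=1$ the proof is considerably simpler, and gives a bound that is uniform in $p$ and $q$. By~\eqref{eq:Gnp}, it is best possible apart from the value of the absolute constant.

\begin{thm}
  \label{thm:alpha}
  For every graph $G$ and all $0<p<q<1$,
  \[
    \Ex\big[\alpha(G_q)\big] \ge 2^{-12} \cdot \frac{\log(1-p)}{\log(1-q)} \cdot \Ex\big[\alpha(G_p)\big].
  \]
\end{thm}

Since $\Ex[\chi(G_{p/2})] \ge n/\Ex[\alpha(G_{p/2})]$, it follows that Question~\ref{quest:Shinkar} has a positive answer in every class of graphs for which $\Ex[\chi(G_p)] = O\big(n/\Ex[\alpha(G_p)]\big)$.

\subsection{The spread lemma for colourings}

A \emph{partial colouring} $\varphi$ of $G$ assigns colours to some of the vertices of $G$; it need not be proper. We write $|\varphi|$ for the number of coloured vertices and $M(\varphi)$ for the set of edges of $G$ whose endpoints are both coloured and have the same colour. We say that a random set $M\subseteq E(G)$ is \emph{spread at rate $\beta$} if
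\[
  \Pr(A\subseteq M) \le 2e^{-\beta|A|} \qquad \text{for every } A\subseteq E(G).
\]
If $\varphi$ is a proper partial colouring of $G_p$, chosen in any way, then $M(\varphi)$ is disjoint from $G_p$ and is therefore spread at rate $\log\big(1/(1-p)\big)$. (Here and below we identify spanning subgraphs of $G$ with their edge sets.) This is the only property of $G_p$ that we shall use.

The spread lemma of Alweiss, Lovett, Wu, and Zhang~\cite{AlLoWuZh}, as sharpened by Frankston, Kahn, Narayanan, and Park~\cite{FrKaNaPa}, finds a possible value of $M$ inside a binomial random set whose density exceeds $e^{-\beta}$ by a factor logarithmic in $|M|$. Li~\cite{Li} recently removed this factor, at the price of using two dependent random sets. Neither result applies here, since the set $G\setminus G_q$ in which we wish to place $M$ has density \emph{smaller} than $e^{-\beta}$. We make up the difference by splitting each colour class at random into boundedly many parts. Given $\psi\colon V(G)\to[K]$, let $\varphi\times\psi$ be the partial colouring in which each vertex $v$ coloured by $\varphi$ receives the colour $(\varphi(v),\psi(v))$.

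\begin{thm}
  \label{thm:spread}
  For every $\beta>0$ and $0<q<1$, there exist $K\in\N$ and $C\ge 1$ such that the following holds. Let $\varphi$ be a random partial colouring of a graph $G$ such that $M(\varphi)$ is spread at rate $\beta$ and $\Ex|\varphi|\ge 1$, and let $\psi\colon V(G)\to[K]$ be uniformly random and independent of $\varphi$. Then the pair $(\varphi,\psi)$ can be coupled with $G_q$ so that
  \[
    \Ex\big|M(\varphi\times\psi)\cap G_q\big| \le C\cdot\Ex|\varphi|.
  \]
\end{thm}

Note that $K$ and $C$ depend neither on the number of colours nor on the average degree of $M(\varphi)$. The latter has order $\log n$ already for an optimal colouring of $G(n,p)$.

\subsection{Spread colourings of graphs with large chromatic number}

If the error term in Theorem~\ref{thm:spread} could be removed, then Question~\ref{quest:Shinkar} would be answered. Our last result shows that this is impossible, even if the number of colours is allowed to grow by a small power.

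\begin{thm}
  \label{thm:construction}
  For every $\beta>0$ and every integer $r\ge 2$, there exist a graph $G$ with $\chi(G)\ge r^5$ and a random colouring $\varphi\colon V(G)\to[2r^4]$ such that $\Pr\big(A\subseteq M(\varphi)\big)\le e^{-\beta|A|}$ for every $A\subseteq E(G)$.
\end{thm}

Taking many disjoint copies of $G$, coloured independently, we may also ensure that $\chi(G_q)\ge r^5$ with probability arbitrarily close to one, for any given $q>0$.

The theorem has a consequence for Bukh's question too. To show by the first moment method that $G_{1/2}$ is unlikely to be $t$-colourable, one needs a family $\cA$ of edge sets, with $\sum_{A\in\cA}2^{-|A|}<1$, such that $M(\varphi)$ contains a member of $\cA$ for every $t$-colouring $\varphi$. By Theorem~\ref{thm:construction} with $\beta=\log 2$, such a family need not exist even when $t\le 2\chi(G)^{4/5}$.

\subsection{Organisation of the paper}

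In Section~\ref{sec:coupling} we introduce the coupling and, as a first application, prove Theorem~\ref{thm:alpha}. Section~\ref{sec:closures} contains the main combinatorial step, a supersaturation result for closures of random edge sets. In Section~\ref{sec:spread} we prove Theorem~\ref{thm:spread} and deduce Theorems~\ref{thm:almost} and~\ref{thm:alpha-t}. We prove Theorem~\ref{thm:construction} in Section~\ref{sec:construction}, and close in Section~\ref{sec:open} with some open problems.

\section{The coupling and the independence number}
\label{sec:coupling}

\subsection{Proof outline}

Set $\gamma=\log\big(1/(1-q)\big)$. We sample $\varphi\times\psi$ independently of $G_q$, delete its monochromatic edges from $G_q$, and then resample the colouring conditional on the resulting graph. This is the planting method (see~\cite{AcCo}), which was applied to the usual spread lemma by Mossel, Niles-Weed, Sun, and Zadik~\cite{MoNiSuZa}. The new colouring can fail to be proper on $G_q$ only on the set $F$ of edges that are monochromatic in both colourings. We will show that the entropy of $F$ is at most $2\gamma\cdot\Ex|F|$, up to an error of order $\Ex|\varphi|$. It therefore suffices to prove that this entropy is at least $4\gamma\cdot\Ex|F|$, up to a similar error.

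The spread condition immediately gives the lower bound $\beta\cdot\Ex|F|-1$, which is too weak. To improve it, we take $k$ copies of $F$ that are conditionally independent given $\varphi$. Their joint entropy is at most $k$ times that of $F$. On the other hand, every edge of $G$ whose endpoints are connected in their union is monochromatic, and because $F$ respects the random partition $\psi$, a typical edge of $F$ has its endpoints connected long before it appears in one of the copies. The time at which this happens varies from edge to edge, so the different dyadic values of $k$ must be combined without loss. We do this with a telescoping sum (Lemma~\ref{lem:telescope}). Throughout, we describe a large set of edges by a spanning forest, which plays the part of a `fingerprint' in the container method~\cite{BaMoSa,SaTh}.

\subsection{Setup}

All logarithms are natural. We write $\Ent$ for entropy and $\Inf$ for mutual information, and apply them only to random variables with finite range. We begin with four standard inequalities.

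\begin{fact}
  \label{fact:entropy}
  The following hold for arbitrary joint distributions.
  \begin{enumerate}[label={(\alph*)}]
  \item \label{item:spread}
    If $A\subseteq M$ are random sets and $M$ is spread at rate $\beta$, then $\beta\cdot\Ex|A|\le\Ent(A)+1$.
  \item \label{item:subset}
    If $A\subseteq B$ are random sets and $0<x\le1$, then
    \[
      \Ent(A\mid B)\le\log(1/x)\cdot\Ex|A|+x\cdot\Ex|B|.
    \]
  \item \label{item:select}
    If $\Ex[e^{\xi_y}]\le1$ for every index $y$ and $Y$ is a random index, then $\Ex[\xi_Y]\le\Ent(Y)$.
  \item \label{item:common}
    $\Ent(S)\le\Inf(X;Y)+\Ent(S\mid X)+\Ent(S\mid Y)$ for all random variables $S$, $X$, and $Y$.
  \end{enumerate}
\end{fact}

\begin{proof}
  For~\ref{item:spread}, note that $\Pr(A=a)\le\Pr(a\subseteq M)\le2e^{-\beta|a|}$. For~\ref{item:subset}, apply Gibbs' inequality with the distribution $a\mapsto x^{|a|}(1+x)^{-|B|}$ on subsets of $B$. For~\ref{item:select}, Jensen's inequality gives
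  \[
    \Ex[\xi_Y]-\Ent(Y)\le\log\Ex\Big[\sum_y\Pr(Y=y)e^{\xi_y}\Big]\le0.
  \]
  Finally, $\Ent(S)-\Ent(S\mid X)=\Inf(X;S)\le\Inf(X;Y)+\Ent(S\mid Y)$, which is~\ref{item:common}.
\end{proof}

\begin{lemma}
  \label{lem:telescope}
  Let $F_1,F_2,\dotsc$ be an exchangeable sequence of random variables and set $I_k=\Inf(F_1,\dotsc,F_k\,;\,F_{k+1},\dotsc,F_{2k})$. Then
  \[
    \sum_{j\ge0}2^{-j}I_{2^j}\le2\Ent(F_1).
  \]
\end{lemma}

\begin{proof}
  If $a_k=\Ent(F_1,\dotsc,F_k)/k\ge0$, then $I_k/k=2(a_k-a_{2k})$, so the sum telescopes.
\end{proof}

\subsection{The coupling}

We next record the two properties of the planting construction that we shall need.

\begin{lemma}
  \label{lem:coupling}
  Let $G$ be a graph, let $0<q<1$, and set $\gamma=\log\big(1/(1-q)\big)$. Let $X$ be a random variable and suppose that a set $M_x\subseteq E(G)$ is given for each value $x$ of $X$. Then there is a coupling of $X$, a copy $X^*$ of $X$, and $G_q$ such that the pair $(X,X^*)$ is exchangeable and the set $F=M_X\cap M_{X^*}$ satisfies
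  \[
    \Inf(X;X^*)\le\gamma\cdot\Ex|F| \qquad\text{and}\qquad \Ex\big|M_{X^*}\cap G_q\big|=q\cdot\Ex|F|.
  \]
\end{lemma}

\begin{proof}
  Take $X$ and $G_q$ to be independent and let $Z=G_q\setminus M_X$. Sample $X^*$ from the conditional distribution of $X$ given $Z$, conditionally independently of $(X,G_q)$. The pair $(X,X^*)$ is clearly exchangeable. Since $M_{X^*}\cap Z=\emptyset$, we have $M_{X^*}\cap G_q=F\cap G_q$. Conditional on $(X,Z,X^*)$, each edge of $M_X$ belongs to $G_q$ with probability $q$, and the second assertion follows.

  Let $\nu$, $\mu$, and $\pi$ be the distributions of $X$, $G_q$, and $Z$, respectively. Then
  \[
    \Pr(X=x,\,Z=z)=\nu(x)\mu(z)e^{\gamma|M_x|}
  \]
  if $z\cap M_x=\emptyset$, and this probability is zero otherwise. Writing $\mu_{x,y}$ for the measure $\mu$ conditioned to avoid $M_x\cup M_y$, we obtain, whenever $\pi(z)>0$,
  \[
    \Pr(X=x,\,X^*=y,\,Z=z)=\nu(x)\nu(y)\mu_{x,y}(z)\cdot e^{\gamma|M_x\cap M_y|}\cdot\frac{\mu(z)}{\pi(z)}.
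  \]
  The relative entropy of $(X,X^*,Z)$ with respect to the distribution $\nu(x)\nu(y)\mu_{x,y}(z)$ is therefore $\gamma\cdot\Ex|F|$ minus the relative entropy of $\pi$ with respect to $\mu$, and so is at most $\gamma\cdot\Ex|F|$. Forgetting the third coordinate cannot increase relative entropy, and turns this quantity into $\Inf(X;X^*)$.
\end{proof}

\subsection{Derivation of Theorem~\ref{thm:alpha}}

For a single colour class we can work with sets of vertices instead of sets of edges, and the argument outlined above becomes quite short. We write $e(U)$ for the number of edges of $G$ inside a set $U$.

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
  Set $\beta=\log\big(1/(1-p)\big)$ and $\gamma=\log\big(1/(1-q)\big)$, and choose $s\in\N$ so that $\delta=2^{-s}$ satisfies $\beta/(128\gamma)<\delta\le\beta/(64\gamma)$. Let $A$ be a largest independent set of $G_p$ and set $m=\Ex|A|\ge1$. Note that $E(G[A])$ is spread at rate $\beta$. Form $W\subseteq A$ by keeping each vertex independently with probability $\delta$, and apply Lemma~\ref{lem:coupling} with $X=(A,W)$ and $M_X=E(G[W])$. Write $X^*=(A^*,W^*)$ and $U=W\cap W^*$, so that $|F|=e(U)$. By Fact~\ref{fact:entropy}\ref{item:common}, and Fact~\ref{fact:entropy}\ref{item:subset} with $x=1$,
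  \begin{equation}
    \label{eq:U-upper}
    \Ent(U)\le\gamma\cdot\Ex[e(U)]+2\delta m.
  \end{equation}

  For $v\in A$, let $y_v=\Pr(v\in U\mid A)\le\delta$, and set
  \[
    \Lambda=\sum_{uv\in E(G[A])}\min\{y_u,y_v\}.
  \]
  Let $U_1,U_2,\dotsc$ be conditionally independent copies of $U$ given $A$, and define
  \[
    S_k=(U_1\cup\dotsb\cup U_k)\cap(U_{k+1}\cup\dotsb\cup U_{2k}).
  \]
  Each of the two unions has expected size at most $m$. Hence Fact~\ref{fact:entropy} gives
  \[
    \beta\cdot\Ex[e(S_k)]\le\Ent(S_k)+1\le\Inf(U_1,\dotsc,U_k\,;\,U_{k+1},\dotsc,U_{2k})+3m,
  \]
  and so, by Lemma~\ref{lem:telescope},
  \[
    \beta\sum_{j\ge s}2^{-j}\,\Ex[e(S_{2^j})]\le2\Ent(U)+6\delta m.
  \]
  Condition on $A$, let $uv$ be an edge of $G[A]$ with $y=\min\{y_u,y_v\}>0$, and let $j$ be minimal with $2^j\ge2/y$. Then $j\ge s$ and $2^{-j}\ge y/4$, and both $u$ and $v$ lie in $S_{2^j}$ with probability at least $(1-2e^{-2})^2\ge1/2$. The sum above is thus at least $\Ex[\Lambda]/8$, and using~\eqref{eq:U-upper} we obtain
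  \begin{equation}
    \label{eq:Lambda}
    \beta\cdot\Ex[\Lambda]\le16\gamma\cdot\Ex[e(U)]+80\delta m.
  \end{equation}

  We now bound $e(U)$ in terms of $\Lambda$. Given $A$, direct each edge of $G[A]$ away from an endpoint at which $y$ is smallest. Let $d_v$ be the out-degree of $v$, so $\Lambda=\sum_vy_vd_v$, and let $N_v$ be the number of out-neighbours of $v$ in $W$. Then
  \[
    e(U)\le\sum_{v\in U}N_v\le2\delta\sum_{v\in U}d_v+\sum_{v\in W}\exp(N_v-2\delta d_v).
  \]
  The variable $N_v\sim\Bin(d_v,\delta)$ is independent of the event $\{v\in W\}$, and $\exp(N_v-2\delta d_v)$ has mean at most $1$. It follows that $\Ex[e(U)]\le2\delta\cdot\Ex[\Lambda]+\delta m$. By~\eqref{eq:Lambda} and our choice of $\delta$, this implies that $\Ex[e(U)]\le(2+5/\gamma)\delta m$.

  Since $q\le\min\{1,\gamma\}$, the set $W^*$ spans at most $7\delta m$ edges of $G_q$ in expectation, while $\Ex|W^*|=\delta m$. Keep each vertex of $W^*$ with probability $1/14$ and then delete an endpoint of each surviving edge. The result is an independent set in $G_q$ of expected size at least $\delta m/28\ge2^{-12}\beta m/\gamma$, as required.
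\end{proof}

\section{Supersaturation for closures}
\label{sec:closures}

In this section we fix $L\in\N$ and set $K=1000L$. Let $\Gamma$ be a graph with $N$ vertices and let $\psi\colon V(\Gamma)\to[K]$ be uniformly random. For $Y\subseteq E(\Gamma)$, write $Y_\psi$ for the set of edges $uv\in Y$ with $\psi(u)=\psi(v)$. Let $F$ be a random subset of $E(\Gamma)_\psi$, which may depend on $\psi$ in any way, and let $(\psi_1,F_1),(\psi_2,F_2),\dotsc$ be independent copies of $(\psi,F)$. For each $e\in E(\Gamma)$, define $\rho(e)=\Pr(e\in F)$ and
\[
  c_k(e)=\Pr\big(\text{the endpoints of $e$ are connected in $F_1\cup\dotsb\cup F_k$}\big).
\]
The edge $e$ first appears after about $1/\rho(e)$ copies. We show that, with few exceptions, its endpoints have a good chance of being connected about $L$ times sooner. For independently sampled edges, statements of this kind follow from the sampling lemma of Karger, Klein, and Tarjan~\cite{KaKlTa}, but here we have no independence within~$F$.

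\begin{prop}
  \label{prop:closures}
  There exists $D>0$, depending only on $L$, such that
  \[
    \Ex|F|\le\frac{64}{L}\sum_{j\ge0}2^{-j}\sum_{e\in E(\Gamma)}c_{2^j}(e)^2+DN.
  \]
\end{prop}

The proposition will follow easily from a bound on the number of exceptional edges at a single scale.

\begin{lemma}
  \label{lem:one-scale}
  There exists $D_0>0$, depending only on $L$, such that for every $k\in\N$ the set
  \[
    B_k=\Big\{e\in E(\Gamma) : \rho(e)\ge\frac{1}{Lk} \text{ and } c_{2k}(e)\le\frac14\Big\}
  \]
  has at most $D_0N\log(2k)$ elements.
\end{lemma}

As in the work of Holm, King, Thorup, Zamir, and Zwick~\cite{HoKiThZaZw} on random $k$-out subgraphs, we first show that the components quickly become large. From then on only few merges can take place, so the edges absorbed in each step have a short description, and therefore cannot be strongly correlated with $\psi$.

\begin{proof}[Proof of Lemma~\ref{lem:one-scale}]
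  Let $d$ be the degeneracy of the graph $B_k$, so $|B_k|\le dN$. We will show that $d\le D_0\log(2k)$, and may therefore assume that
  \begin{equation}
    \label{eq:d-large}
    2^{-6d/K}\le\frac{1}{kKL}.
  \end{equation}
  Let $J\subseteq B_k$ be a subgraph with minimum degree $d$ and let $N'$ be its number of vertices. Then $|J|\ge dN'/2$, and the vertices of $J$ can be ordered so that each has at most $d$ earlier neighbours. Set $\rho=1/(Lk)$, and form $F_i'$ by keeping each $e\in F_i\cap J$ independently with probability $\rho/\rho(e)$. The pairs $(\psi_i,F_i')$ are independent and identically distributed, and $\Pr(e\in F_i')=\rho$ for every $e\in J$.

  Let $P_i=F_1'\cup\dotsb\cup F_i'$, viewed as a graph on $V(J)$. Call a vertex \emph{large} if its component in $P_k$ has at least $d/(4L)$ vertices.

  \medskip
  \noindent
  \textbf{Step 1.} Each vertex of $J$ is large with probability at least $7/8$.
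  \smallskip

  Fix $d$ edges of $J$ at a vertex $v$, let $A_i$ be the set of those that lie in $F_i'$, and let $Z=|A_1\cup\dotsb\cup A_k|$. Then
  \[
    \Ex[Z]=d\big(1-(1-\rho)^k\big)\ge\frac{d}{2L}.
  \]
  The number of the chosen edges that are monochromatic under $\psi_1$ has distribution $\Bin(d,1/K)$, so by Chernoff's inequality $|A_1|$ exceeds $6d/K$ with probability at most $2^{-6d/K}$. By~\eqref{eq:d-large},
  \[
    \Ex\big[|A_1|^2\big]\le\frac{6d}{K}\cdot\rho d+d^2\,2^{-6d/K}\le\frac{7d^2}{kKL}.
  \]
  Omitting $A_i$ from the union changes $Z$ by at most $|A_i|$, so the Efron--Stein inequality (see~\cite[Theorem~3.1]{BoLuMa}) gives $\Var(Z)\le k\cdot\Ex[|A_1|^2]\le7d^2/(KL)$. By Chebyshev's inequality, $Z<d/(4L)$ with probability at most $112L/K\le1/8$. Since $v$ has at least $Z$ neighbours in $P_k$, this completes Step~1.

  \medskip
  \noindent
  \textbf{Step 2.} The fingerprints.
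  \smallskip

  For $k\le i\le2k$, let $J_i$ be the set of edges of $J$ whose endpoints are both large and lie in different components of $P_i$. By Step~1 and the definition of $B_k$, we have $\Ex|J_i|\ge|J|/2$. For $k<i\le2k$, set $Y_i=J_{i-1}\setminus J_i$. These sets are disjoint, and $F_i'\cap J_{i-1}\subseteq(Y_i)_{\psi_i}$. As $F_i'$ is independent of $J_{i-1}$, it follows that
  \begin{equation}
    \label{eq:Y-lower}
    \Ex\big|(Y_i)_{\psi_i}\big|\ge\rho\cdot\Ex|J_{i-1}|\ge\frac{\rho|J|}{2}.
  \end{equation}

  Let $T_i$ be a minimal subset of $Y_i$ such that the endpoints of every edge of $Y_i$ are connected in $P_{i-1}\cup T_i$. Every component of $P_{i-1}\cup T_i$ lies in a component of $P_i$, so $Y_i$ consists of exactly those edges of $J_{i-1}$ whose endpoints are connected in $P_{i-1}\cup T_i$. In particular, $Y_i$ is determined by $T_i$ and $F_1',\dotsc,F_{i-1}'$. Moreover, by the minimality of $T_i$, the number of components containing a large vertex drops by at least $|T_i|$ from $P_{i-1}$ to $P_i$. Hence
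  \begin{equation}
    \label{eq:fingerprints}
    \sum_{i=k+1}^{2k}|T_i|\le\frac{4LN'}{d}.
  \end{equation}

  \medskip
  \noindent
  \textbf{Step 3.} Bounding $d$.
  \smallskip

  For a fixed set $Y\subseteq J$, let $\xi_Y=\big(|Y_{\psi_i}|-2|Y|/K\big)/d$. We claim that $\Ex[e^{\xi_Y}]\le1$. To see this, expose $\psi_i$ one vertex at a time, in the order chosen above. A vertex with $b\le d$ earlier neighbours in $Y$ adds to $|Y_{\psi_i}|/d$ a quantity $z\in[0,1]$ with conditional mean $b/(Kd)$, and the claim follows since $e^z\le1+2z$.

  Since $\psi_i$ is independent of $F_1',\dotsc,F_{i-1}'$, we may apply Fact~\ref{fact:entropy}\ref{item:select} conditionally on these sets. Together with Fact~\ref{fact:entropy}\ref{item:subset}, this gives
  \[
    \Ex[\xi_{Y_i}]\le\Ent(Y_i\mid F_1',\dotsc,F_{i-1}')\le\Ent(T_i)\le\log(1/x)\cdot\Ex|T_i|+x|J|
  \]
  for every $0<x\le1$. Multiplying by $d$, summing over $i$, and using~\eqref{eq:Y-lower} and~\eqref{eq:fingerprints}, we obtain
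  \[
    \frac{|J|}{2L}\le\frac{2|J|}{K}+4LN'\log(1/x)+kdx|J|.
  \]
  Take $x=1/(8Lkd)$. The first and last terms on the right are then each at most $|J|/(8L)$, and since $|J|\ge dN'/2$ we deduce that $d\le32L^2\log(8Lkd)$. This implies that $d\le D_0\log(2k)$ for some $D_0$ depending only on $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closures}]
  Given an edge $e$ with $\rho(e)>0$, let $j$ be the least integer such that $\rho(e)\ge2^{-j}/L$. Then $\rho(e)<2^{1-j}/L$, and $j\ge1$ since $\rho(e)\le1/K$. If $e\notin B_{2^j}$, then $c_{2^{j+1}}(e)>1/4$, and so
  \[
    \rho(e)\le\frac{64}{L}\cdot2^{-(j+1)}c_{2^{j+1}}(e)^2.
  \]
  By Lemma~\ref{lem:one-scale}, the remaining edges contribute at most $\sum_{j\ge1}2^{1-j}(j+1)D_0N=6D_0N$ to the sum $\Ex|F|=\sum_e\rho(e)$.
\end{proof}

\section{The proof of the spread lemma}
\label{sec:spread}

\subsection{The entropy of a closed set}

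The \emph{closure} $\cl(A)$ of a set $A\subseteq E(G)$ is the set of edges of $G$ whose endpoints are connected in $A$, and $A$ is \emph{closed} if $\cl(A)=A$. The \emph{rank} $\rk(A)$ is the number of edges in a spanning forest of $A$; recall that it is submodular. A closed set is the closure of each of its spanning forests, and an intersection of closed sets is closed. For every partial colouring $\varphi$, the set $M(\varphi)$ is closed and has rank at most $|\varphi|$.

Let $\varphi$ be as in Theorem~\ref{thm:spread}, set $m=\Ex|\varphi|\ge1$, and let $F$ be any random closed subset of $M(\varphi)$. Let $F,F_1,F_2,\dotsc$ be conditionally independent and identically distributed given $\varphi$, and define
\[
  Q_k=\cl(F_1\cup\dotsb\cup F_k) \qquad\text{and}\qquad c_k(e)=\Pr(e\in Q_k\mid\varphi).
\]

\begin{lemma}
  \label{lem:closed}
  There exists $C_0>0$, depending only on $\beta$, such that
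  \begin{enumerate}[label={(\alph*)}]
  \item \label{item:given-phi}
    $\Ent(F\mid\varphi)\le\Ent(F)/4+C_0m$, and\smallskip
  \item \label{item:all-scales}
    $\displaystyle\beta\sum_{j\ge0}2^{-j}\,\Ex\Big[\sum_{e\in M(\varphi)}c_{2^j}(e)^2\Big]\le3\Ent(F)+C_0m$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $h=\Ent(F)$. Since $Q_k\subseteq M(\varphi)$ and $\Ent(Q_k)\le kh$, Fact~\ref{fact:entropy}\ref{item:spread} gives
  \begin{equation}
    \label{eq:Qk}
    \Ex|Q_k|\le\frac{k(h+1)}{\beta}
  \end{equation}
  for every $k\in\N$. Set $x_j=4^{-j-2}\min\{1,\beta\}$, and note that $C_1=\sum_{j\ge0}2^{-j}\log(1/x_j)$ is finite and depends only on $\beta$.

  To prove~\ref{item:given-phi}, we describe $F$ through a sequence of increasingly accurate approximations. For each $j\ge0$, let $R_j=\cl(F\cup Q_{2^j-1})$, where $Q_0=\emptyset$. Thus $R_0=F$, and $R_j$ has the same distribution as $Q_{2^j}$. Let $T_j$ be a minimal subset of $F$ such that $R_j=\cl(T_j\cup Q_{2^j-1})$. By submodularity and exchangeability, the function $k\mapsto\Ex[\rk(Q_k)]$ has non-increasing increments. As it is bounded by $m$, we have
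  \[
    \Ex|T_j|=\Ex[\rk(Q_{2^j})]-\Ex[\rk(Q_{2^j-1})]\le2^{-j}m.
  \]
  Fix $s\in\N$ and let $\cC=(F_1,\dotsc,F_{2^s})$. For $j\le s$, the set $R_j$ is determined by $T_j$ and $\cC$. Since $T_j\subseteq F\subseteq R_{j+1}$, it follows from Fact~\ref{fact:entropy}\ref{item:subset} and~\eqref{eq:Qk} that
  \[
    \Ent(R_j\mid R_{j+1},\cC)\le\Ent(T_j\mid R_{j+1})\le2^{-j}m\log(1/x_j)+\frac{2^{j+1}x_j(h+1)}{\beta}.
  \]
  Summing over $0\le j<s$, and recalling that $F$ and $\cC$ are conditionally independent given $\varphi$, we obtain
  \[
    \Ent(F\mid\varphi)=\Ent(F\mid\varphi,\cC)\le\Ent(R_0\mid\cC)\le C_1m+\frac{h+1}{4}+\Ent(T_s).
  \]
  Now $G$ is finite and $\Pr(T_s\ne\emptyset)\le2^{-s}m$, so $\Ent(T_s)\to0$ as $s\to\infty$. This proves~\ref{item:given-phi}.

  For~\ref{item:all-scales}, let $k=2^j$ and consider the closed set $S=Q_k\cap\cl(F_{k+1}\cup\dotsb\cup F_{2k})$. By conditional independence,
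  \[
    \Ex|S|=\Ex\Big[\sum_{e\in M(\varphi)}c_k(e)^2\Big].
  \]
  The set $S$ is determined by a spanning forest, which is a subset of $Q_k$ of expected size at most $m$. Thus, by Fact~\ref{fact:entropy}\ref{item:subset} and~\eqref{eq:Qk},
  \[
    \Ent(S\mid F_1,\dotsc,F_k)\le m\log(1/x_j)+\frac{2^jx_j(h+1)}{\beta},
  \]
  and by symmetry the same bound holds for $\Ent(S\mid F_{k+1},\dotsc,F_{2k})$. With $I_k$ as in Lemma~\ref{lem:telescope}, parts~\ref{item:spread} and~\ref{item:common} of Fact~\ref{fact:entropy} now give
  \[
    \beta\cdot\Ex|S|\le1+I_{2^j}+2m\log(1/x_j)+\frac{2^{j+1}x_j(h+1)}{\beta}.
  \]
  Multiply by $2^{-j}$ and sum over $j\ge0$. By Lemma~\ref{lem:telescope}, the left-hand side of~\ref{item:all-scales} is at most $2+2h+2C_1m+(h+1)/6$, as required.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
  Set $\gamma=\log\big(1/(1-q)\big)$, $L=\lceil768\gamma/\beta\rceil$, and $K=1000L$, and let $m=\Ex|\varphi|$. Apply Lemma~\ref{lem:coupling} with $X=(\varphi,\psi)$ and $M_X=M(\varphi\times\psi)$. The set $F=M_X\cap M_{X^*}$ is a closed subset of $M(\varphi)$, so Lemma~\ref{lem:closed} applies to it. By exchangeability, $\Ent(F\mid X^*)=\Ent(F\mid X)\le\Ent(F\mid\varphi)$. It follows from Fact~\ref{fact:entropy}\ref{item:common} and Lemma~\ref{lem:closed}\ref{item:given-phi} that
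  \[
    \Ent(F)\le\Inf(X;X^*)+2\Ent(F\mid\varphi)\le\gamma\cdot\Ex|F|+\frac{\Ent(F)}{2}+2C_0m,
  \]
  and hence
  \begin{equation}
    \label{eq:F-upper}
    \Ent(F)\le2\gamma\cdot\Ex|F|+4C_0m.
  \end{equation}

  Conditional on $\varphi$, the function $\psi$ is uniformly random and $F\subseteq M(\varphi)_\psi$. We may therefore apply Proposition~\ref{prop:closures} to the graph whose vertices are the $|\varphi|$ coloured vertices and whose edge set is $M(\varphi)$. Averaging over $\varphi$, and then using Lemma~\ref{lem:closed}\ref{item:all-scales} and~\eqref{eq:F-upper}, we obtain
  \[
    \Ex|F|\le\frac{64}{L\beta}\big(3\Ent(F)+C_0m\big)+Dm\le\frac{384\gamma}{L\beta}\cdot\Ex|F|+\Big(\frac{832C_0}{L\beta}+D\Big)m.
  \]
  The coefficient of $\Ex|F|$ on the right is at most $1/2$, so $\Ex|F|\le Cm$ for some $C\ge1$ depending only on $\beta$ and $q$. Since $X^*$ has the same distribution as $(\varphi,\psi)$ and $\Ex|M_{X^*}\cap G_q|\le\Ex|F|$, the pair $(X^*,G_q)$ is the required coupling.
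\end{proof}

\subsection{Derivation of Theorems~\ref{thm:almost} and~\ref{thm:alpha-t}}

In both proofs, $K$ and $C$ are the constants given by Theorem~\ref{thm:spread} for $q$ and $\beta=\log\big(1/(1-p)\big)$, and $B$ denotes the graph $M(\varphi\times\psi)\cap G_q$ in the coupling which that theorem provides.

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
  Let $n$ be the number of vertices of $G$ and set $t=2\,\Ex[\chi(G_p)]$. Sample $G_p$ conditional on the event $\{\chi(G_p)\le t\}$, and let $\varphi$ be an optimal colouring of the resulting graph. By Markov's inequality this event has probability at least $1/2$, so $M(\varphi)$ is spread at rate $\beta$. Theorem~\ref{thm:spread} therefore gives $\Ex|B|\le Cn$.

  Delete the vertices whose degree in $B$ exceeds $\Delta=2|B|/(\eps n)$; there are at most $\eps n$ of them. What remains of $B$ can be properly coloured with at most $\Delta+1$ colours, and the product of this colouring with $\varphi\times\psi$ is a proper colouring of what remains of $G_q$. Hence
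  \[
    \Ex\big[\chi_\eps(G_q)\big]\le Kt\cdot\Ex[\Delta+1]\le\frac{6CK}{\eps}\cdot\Ex[\chi(G_p)].\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha-t}]
  Let $\varphi$ be a proper $t$-colouring of a largest $t$-colourable induced subgraph of $G_p$, and set $m=\Ex|\varphi|=\Ex[\alpha_t(G_p)]$. By Theorem~\ref{thm:spread}, we have $\Ex|B|\le Cm$. Choose $a\in[K]$ uniformly at random, keep each coloured vertex of $\psi^{-1}(a)$ independently with probability $\theta=1/(2C)$, and then delete an endpoint of each surviving edge of $B$. The colouring $\varphi$ is proper on the subgraph of $G_q$ induced by the remaining vertices, whose expected number is at least $(\theta-C\theta^2)m/K=m/(4CK)$.
\end{proof}

\section{Spread colourings of graphs with large chromatic number}
\label{sec:construction}

In this section we prove Theorem~\ref{thm:construction}. We use a nested family of long chains of constraints, each of which has to be broken somewhere, but can be broken in many different places. The nesting resembles the spread intersecting families of~\cite{AlLoWuZh}, and we convert the constraints into a graph by the `long code' construction familiar from the study of approximate colouring, see for example~\cite{DiMoRe}. Throughout the section, $\ell=r-1$, $s=r^4$, and $t=2s$.

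\subsection{The construction}

Choose integers $n_\ell,n_{\ell-1},\dotsc,n_1$ in turn so that, writing $N_j=2^{j-1}n_j+1$, we have
\begin{equation}
  \label{eq:nj}
  n_j\ge\exp(\beta E_j), \qquad\text{where}\qquad E_j=\big(t^rN_{j+1}\dotsm N_\ell\big)^2.
\end{equation}
For each $j\in[\ell]$, partition $[N_j-1]$ into intervals $\Lambda(x)$ of size $n_j$, indexed by the strings $x\in\{0,1\}^{j-1}$. We consider the rooted tree whose nodes at depth $j$ are the elements of $[N_1]\times\dotsb\times[N_j]$, for $0\le j\le\ell$, and write $wi$ for the $i$th child of a node $w$.

We give each node $w$ at depth $j$ a random label $\sigma(w)\in\{0,1\}^j$, starting with the empty string at the root. If $w$ is not a leaf and $\sigma(w)=x$, then we choose $\tau_w\in\Lambda(x)$ uniformly, using fresh randomness, and set
\[
  \sigma(wi)=\begin{cases} x0 & \text{if } i\le\tau_w,\\ x1 & \text{if } i>\tau_w.\end{cases}
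\]
Let $A_w$ be the set of possible values of $\sigma(w)$. The strings $x0$ and $x1$ can both belong to $A_{wi}$ only if $i\in\Lambda(x)$, which holds for at most one $x$. Hence $|A_{wi}|\le|A_w|+1$, and so $|A_v|\le r$ for every leaf $v$. Note also that the label of a first child always ends in $0$, and that of a last child always ends in $1$.

Let $u$ and $v$ be leaves. If $u=v$, then set $\lambda(u,v)=\ell$. Otherwise, let $j$ be the first coordinate in which they differ, and set $\lambda(u,v)=j$ if $|u_j-v_j|=1$ and $\lambda(u,v)=j-1$ if not. Labels $a\in A_u$ and $b\in A_v$ are \emph{compatible} if their first $\lambda(u,v)$ bits agree.

The vertices of $G$ are the pairs $(v,f)$, where $v$ is a leaf and $f\colon A_v\to[t]$. We join $(u,f)$ and $(v,g)$ if
\[
  f(a)\ne g(b) \qquad\text{for all compatible $a\in A_u$ and $b\in A_v$}.
\]
There are no loops, since a label is compatible with itself. Finally, define the random colouring $\varphi$ by $\varphi(v,f)=f(\sigma(v))$.

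\begin{lemma}
  \label{lem:is-spread}
  $\Pr\big(A\subseteq M(\varphi)\big)\le e^{-\beta|A|}$ for every $A\subseteq E(G)$.
\end{lemma}

\begin{proof}
  If the edge between $(u,f)$ and $(v,g)$ is monochromatic, then $\sigma(u)$ and $\sigma(v)$ are not compatible. In particular $u\ne v$; let $j$ be the first coordinate in which they differ, and assign the edge to their common ancestor $w$ at depth $j-1$. Both labels begin with $\sigma(w)$, so we must have $\{u_j,v_j\}=\{\tau_w,\tau_w+1\}$. Thus every monochromatic edge assigned to $w$ determines $\tau_w$, and at most $E_j$ monochromatic edges are assigned to $w$.

  Suppose now that the event $\{A\subseteq M(\varphi)\}$ has positive probability. It then prescribes the value of $\tau_w$ at each node $w$ to which an edge of $A$ is assigned. If we expose the variables $\tau_w$ from the root down, then each prescribed value at depth $j-1$ has conditional probability at most $1/n_j\le e^{-\beta E_j}$, by~\eqref{eq:nj}, and accounts for at most $E_j$ edges of $A$.
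\end{proof}

\subsection{The analysis}

To complete the proof of Theorem~\ref{thm:construction}, we bound the chromatic number of $G$.

\begin{lemma}
  $\chi(G)\ge r^5$.
\end{lemma}

\begin{proof}
  Suppose that $G$ is properly coloured with fewer than $r^5=rs$ colours. Say that a colour $\kappa$ \emph{represents} a label $a\in A_v$ at a leaf $v$, with \emph{value} $c\in[t]$, if for every $Y\subseteq[t]$ with $|Y|\le r$ there is a vertex $(v,f)$ of colour $\kappa$ such that $f(a)=c$ and $f(a')\notin Y$ for all $a'\ne a$.

  \begin{claim}
    \label{claim:compatible}
    If $\kappa$ represents $a$ at $u$ with value $c$, and $b$ at $v$ with value $c'$, then $a$ and $b$ are compatible and $c=c'$.
  \end{claim}

  Indeed, choose a vertex $(u,f)$ of colour $\kappa$ with $f(a)=c$ and $f(a')\ne c'$ for all $a'\ne a$. Then choose a vertex $(v,g)$ of colour $\kappa$ with $g(b)=c'$ and $g(b')\notin f(A_u)$ for all $b'\ne b$. The equality $f(a')=g(b')$ can hold only if $(a',b')=(a,b)$ and $c=c'$. As the two vertices are not adjacent, it does hold for some compatible pair, and the claim follows.

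  \begin{claim}
    \label{claim:popular}
    At each leaf $v$, some label is represented by at least $s$ colours.
  \end{claim}

  Suppose not, and for $a\in A_v$ let $C_a$ be the set of $c\in[t]$ such that no colour represents $a$ at $v$ with value $c$. By Claim~\ref{claim:compatible}, each colour has at most one value, so $|C_a|\ge t-s=s$. Choose $f$ uniformly from $\Omega=\prod_{a\in A_v}C_a$, and let $\kappa$ be the colour of $(v,f_0)$ for some fixed $f_0\in\Omega$. For each $a$, since $f_0(a)\in C_a$, there is a set $Y_a$ of size at most $r$ such that every vertex $(v,g)$ of colour $\kappa$ with $g(a)=f_0(a)$ has $g(a')\in Y_a$ for some $a'\ne a$. If $(v,f)$ has colour $\kappa$, then it is not adjacent to $(v,f_0)$, so $f(a)=f_0(a)$ for some $a$. The probability that $(v,f)$ has colour $\kappa$ is therefore at most
  \[
    r^2\cdot\frac1s\cdot\frac rs=r^{-5}.
  \]
  Hence at least $r^5$ colours are used, and this contradiction proves Claim~\ref{claim:popular}.

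  \smallskip

  For a node $w$ at depth $j$ and a string $x\in\{0,1\}^j$, let $\cK(w,x)$ be the set of colours that represent, at some leaf in the subtree rooted at $w$, a label beginning with $x$. By Claim~\ref{claim:compatible}, these sets are disjoint for each fixed $w$. Define
  \[
    \Phi(w)=\sum_{x\in\{0,1\}^j}\bigg\lfloor\frac{|\cK(w,x)|}{s}\bigg\rfloor.
  \]
  Since $\cK(wi,x0)$ and $\cK(wi,x1)$ are disjoint subsets of $\cK(w,x)$, the strings $x0$ and $x1$ together contribute no more to $\Phi(wi)$ than $x$ does to $\Phi(w)$. By Claim~\ref{claim:popular}, it follows that $\Phi(w)\ge1$ for every node $w$.

  We now show that every node $w$ other than a leaf has a child with $\Phi(wi)\le\Phi(w)-1$. Choose $x$ such that $k=\lfloor|\cK(w,x)|/s\rfloor\ge1$, and let $i$ be minimal such that $|\cK(wi,x0)|<ks$. Such an $i$ exists, since this set is empty for the last child of $w$. If $i=1$, then $\cK(wi,x1)$ is empty. If $i>1$, then by Claim~\ref{claim:compatible} and the definition of $\lambda$, the set $\cK(wi,x1)$ is disjoint from $\cK(w(i-1),x0)$, which contains at least $ks$ of the fewer than $(k+1)s$ elements of $\cK(w,x)$. In either case $|\cK(wi,x1)|<s$, so $x0$ and $x1$ together contribute at most $k-1$ to $\Phi(wi)$, as required.

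  Following such children from the root to a leaf, we find that $\Phi$ is at least $\ell+1=r$ at the root. Thus at least $rs$ colours are used, which is a contradiction.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:open}

The main problem left open is Question~\ref{quest:Shinkar} itself. Theorem~\ref{thm:construction} does not give a negative answer to it, or to Bukh's question, since the existence of a spread $t$-colouring does not imply that $G_p$ is likely to be $t$-colourable. The graphs of Section~\ref{sec:construction} are assembled from a huge number of comparatively small pieces, some of which will typically survive intact in $G_p$. A positive answer to either question must therefore use more about $G_p$ than the fact that its colourings are spread.

A natural intermediate goal is the fractional version, which would be the counterpart for Question~\ref{quest:Shinkar} of the theorem of Mohar and Wu~\cite{MoWu}. The difficulty is that the vertex weights which certify a large fractional chromatic number may depend on $G_q$.

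\begin{conj}
  For all $0<p<q<1$, there exists $C>0$ such that $\Ex[\chi_f(G_q)]\le C\cdot\Ex[\chi_f(G_p)]$ for every graph $G$.
\end{conj}

Finally, we have made no attempt to optimise the constants in Theorems~\ref{thm:almost} and~\ref{thm:alpha-t}. We expect that, as in Theorem~\ref{thm:alpha}, the loss in both can be taken to be an absolute constant multiple of $\log(1-q)/\log(1-p)$.

\end{document}
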